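\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Exa}[equation]{Example}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\Idem}[1]{\mathrm{IdemIdl}(#1)}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\NC}{\mathfrak{R}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}
\newcommand{\below}{\mathord{\downarrow}}
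\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Der}{D}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}

\title{Non-spatial frames of smashing ideals in weak dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a coherent local unique factorization domain of weak dimension two and global dimension three whose derived category has a non-spatial frame of smashing ideals, and we prove that neither dimension can be lowered. In positive characteristic, by contrast, the frame is spatial for every coherent ring of finite weak dimension.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

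The smashing ideals of a rigidly-compactly generated tensor triangulated category $\cat T$ form a frame $\Sm(\cat T)$ \cite{BKS}. Its space of points, the smashing spectrum of \cite{BalchinStevenson}, classifies the smashing ideals exactly when this frame is spatial. Barthel and Heard \cite{BH} recently showed that spatiality can fail for the derived category $\Der(A)$ of a commutative ring, which settled questions from \cite{BalchinStevenson,Aoki}.

Their examples, the nil-Cantor rings, consist of units and nilpotents and have infinite weak global dimension. One could therefore hope that the smashing spectrum remains a faithful invariant for domains, for coherent rings, or for rings of finite homological dimension; compare \cite[Question 1.5]{Aoki}. We show that these conditions do not suffice even when imposed together, and we locate the dimensions in which spatiality first fails. All rings are commutative, and $\wdim$ and $\gldim$ denote the weak and the ordinary global dimension.

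\begin{MainThm}\label{main:threshold}
The frame $\Sm(\Der(A))$ is spatial if $\wdim A\leq 1$ or $\gldim A\leq 2$. Both bounds are optimal: there is a countable coherent local unique factorization domain $B$ with $\wdim B=2$ and $\gldim B=3$ such that $\Sm(\Der(B))$ is not spatial.
\end{MainThm}

The ring $B$ contains $\bbQ$, and it has no analogue in characteristic $p$. For coherent algebras over a field, the complete answer is as follows.

\begin{MainThm}\label{main:coherent}
Let $k$ be a field and $d\in\bbN\cup\{\infty\}$. The frame $\Sm(\Der(A))$ is spatial for all coherent $k$-algebras $A$ with $\wdim A\leq d$ if and only if
\[
d\leq 1\qquad\text{or}\qquad \operatorname{char}k>0\ \text{ and }\ d<\infty.
\]
\end{MainThm}

Without coherence, the failure in weak dimension two can be as drastic as possible. For a nonzero ring, a residue field always provides one point of the smashing spectrum, and there need not be a second. Write $\below\cat S$ for the frame of smashing ideals contained in a smashing ideal $\cat S$.

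\begin{MainThm}\label{main:point}
Let $k$ be a field and $A$ any nonzero $k$-algebra. There is a $k$-algebra $B$ such that $\Sm(\Der(B))$ has exactly one point, together with a smashing ideal $\cat S\subseteq\Der(B)$ for which $\below\cat S$ has no points, and an injective frame homomorphism
\[
\Sm(\Der(A))\hookrightarrow\below\cat S.
\]
If $\operatorname{char}k=0$, then $B$ can be chosen with $\wdim B=2$.
\end{MainThm}

The positive statements are proved in Section~\ref{sec:positive}, by showing that valuation rings of rank at most one detect the vanishing of complexes. The counterexamples rest on a result in commutative algebra. Non-spatiality passes to pure ring extensions, and in characteristic zero the linear reductivity of $\GL_n$ allows us to lower the weak dimension by a pure extension (Theorems~\ref{thm:ufd} and~\ref{thm:nil}):

\begin{MainThm}\label{main:pure}
Let $A$ be a $\bbQ$-algebra.
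\begin{enumerate}
\item If $A$ is a unique factorization domain, then it is a pure subring of a coherent unique factorization domain of weak dimension at most two.
\item If $A$ has a single prime ideal, then it is a pure subring of a ring of weak dimension at most two with a single prime ideal.
\end{enumerate}
\end{MainThm}

In Section~\ref{sec:examples} we apply the first part to a factorial domain that has a nil-Cantor ring as its quotient by an idempotent ideal. We also show that every ring of the kind produced by the second part has a one-point smashing spectrum. Over fields, one case of the dimension question remains open: rings of positive characteristic and finite weak dimension at least two that are neither coherent nor $F$-pure (Remark~\ref{rem:open}).

\section{Base change for smashing ideals}

\subsection{Recollections}

A frame is \emph{spatial} if for all $a\nleq b$ there is a point, that is, a frame homomorphism $p$ to $\{0<1\}$, with $p(a)=1$ and $p(b)=0$. Points correspond to prime elements. Finite frames are spatial. If $L$ is spatial, then so is every subframe of $L$, and so is $\{a\in L\mid a\geq u\}$ for every $u\in L$, this being the frame of a closed subspace.

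\begin{Rem}\label{rem:idempotents}
We use the following facts from \cite[Section 3]{BF} and \cite[Section 5]{BKS}. Smashing ideals $\cat S\subseteq\Der(A)$ correspond to idempotent triangles
\[
e_{\cat S}\longrightarrow A\longrightarrow f_{\cat S}\longrightarrow\Sigma e_{\cat S},
\]
or equivalently to \emph{left idempotents}, which are maps $\epsilon\colon e\to A$ with $e\Lotimes_A\epsilon$ invertible. Here $\cat S=e_{\cat S}\Lotimes_A\Der(A)$, and an object $M$ is $\cat S$-local if and only if $e_{\cat S}\Lotimes_AM=0$. A smashing ideal is determined by its local objects, and
\begin{equation}\label{eq:order}
\cat S\subseteq\cat S'\iff e_{\cat S}\Lotimes_Af_{\cat S'}=0.
\end{equation}
The meet of $\cat S$ and $\cat S'$ has left idempotent $e_{\cat S}\Lotimes_Ae_{\cat S'}$. An object is local for a join $\bigvee_i\cat S_i$ if and only if it is local for every $\cat S_i$.
\end{Rem}

For a field $k$, let
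\[
\NC\coloneqq k[T_s\mid s\in\{0,1\}^{<\bbN}]/(T_s-T_{s0}T_{s1},\ T_s^2),
\]
where $s$ runs through the finite binary strings. This is the nil-Cantor ring of the countable atomless Boolean algebra \cite[Section 5.1]{BH}; for $k=\bbF_2$ it is due to Hebestreit and Scholze \cite{HS}. Its only prime ideal $\fm_{\NC}$ is generated by the $T_s$, and is nonzero and idempotent. We will use the following results \cite[Theorems B and C]{BH}.

\begin{Thm}[Barthel--Heard]\label{thm:BH}
Let $\Idem{A}$ be the frame of idempotent ideals of a ring $A$, in which joins are sums and finite meets are products.
\begin{enumerate}
\item There is an injective frame homomorphism $\Phi_A\colon\Idem{A}\to\Sm(\Der(A))$ such that $M$ is $\Phi_A(I)$-local if and only if $I\cdot H_*(M)=0$.
\item The only prime element of $\Idem{\NC}$ is $\fm_{\NC}$. In particular, $\Idem{\NC}$ is not spatial.
\end{enumerate}
\end{Thm}

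\begin{Rem}\label{rem:history}
We summarize the earlier positive results closest to ours. For noetherian rings, spatiality follows from Neeman's classification \cite{Neeman}. Bazzoni and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{BazzoniStovicek} describe the smashing ideals in weak dimension at most one by homological epimorphisms, and classify them for valuation domains. The frames arising from finite-dimensional valuation domains are studied in \cite{BT}, and stratification in weak dimension at most one in \cite{ST}. Reductions to stalks appear in \cite{Hrbek} for the telescope conjecture and in \cite{GMSVZ} for spatiality.
\end{Rem}

\subsection{Conservative families}

A ring map $A\to B$ carries the idempotent triangle of $\cat S\in\Sm(\Der(A))$ to that of a smashing ideal $\cat S_B\subseteq\Der(B)$. An object of $\Der(B)$ is $\cat S_B$-local exactly when its restriction to $A$ is $\cat S$-local. By Remark~\ref{rem:idempotents}, the assignment $\cat S\mapsto\cat S_B$ is therefore a frame homomorphism, and
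\begin{equation}\label{eq:natural}
\Phi_A(I)_B=\Phi_B(IB).
\end{equation}

\begin{Def}
A family of $A$-algebras $(B_i)$ is \emph{conservative} if for every nonzero $M\in\Der(A)$ there is an $i$ with $M\Lotimes_AB_i\neq0$. A ring map $A\to B$ is \emph{pure} if $N\to N\otimes_AB$ is injective for every $A$-module $N$.
\end{Def}

The localizations at the maximal ideals form a conservative family. Faithfully flat maps and maps with an $A$-linear retraction are pure. Purity is preserved by composition and by filtered colimits of $A$-algebras.

\begin{Lem}\label{lem:conservative}
Let $(B_i)$ be a conservative family of $A$-algebras. If $\cat S\nsubseteq\cat S'$ in $\Sm(\Der(A))$, then $\cat S_{B_i}\nsubseteq\cat S'_{B_i}$ for some $i$. Consequently, if every $\Sm(\Der(B_i))$ is spatial, then so is $\Sm(\Der(A))$.
\end{Lem}
\begin{proof}
The first claim follows from \eqref{eq:order}. For the second, compose base change with a point that separates $\cat S_{B_i}$ from $\cat S'_{B_i}$.
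\end{proof}

\begin{Lem}\label{lem:pure}
A pure map $A\to B$ is conservative. In particular, it induces an injective frame homomorphism $\Sm(\Der(A))\to\Sm(\Der(B))$.
\end{Lem}
\begin{proof}
Represent $M\in\Der(A)$ by a K-flat complex and put $C=\coker(M_{n+1}\to M_n)$. The injective map $H_n(M)\subseteq C\to C\otimes_AB$ factors through $H_n(M\otimes_AB)$.
\end{proof}

\section{Rings with enough valuations}\label{sec:positive}

\begin{Def}
A ring $A$ \emph{has enough valuations} if the $A$-algebras that are valuation domains of rank at most one, fields included, form a conservative family.
\end{Def}

If $A$ has a conservative family of algebras with enough valuations, then $A$ itself has enough valuations. We use this repeatedly without comment.

\begin{Prop}\label{prop:enough}
If $A$ has enough valuations, then $\Sm(\Der(A))$ is spatial.
\end{Prop}
\begin{proof}
By \cite[Section 5]{BazzoniStovicek}, the smashing ideals of $\Der(W)$ for a valuation domain $W$ are in bijection with certain sets of intervals in the poset $\Spec(W)$; see also \cite{BT}. If $W$ has rank at most one, then $\Sm(\Der(W))$ is therefore finite, and hence spatial. Now apply Lemma~\ref{lem:conservative}.
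\end{proof}

\subsection{Low dimension}

\begin{Lem}\label{lem:valuation}
Every valuation domain $V$ has enough valuations.
\end{Lem}
\begin{proof}
Suppose that $M\Lotimes_VW=0$ for all $V$-algebras $W$ that are valuation domains of rank at most one. Then $M\Lotimes_VL=0$ for every module $L$ over such a $W$. Let $N$ be a homology module of $M$. Submodules of flat $V$-modules are flat, so the K\"unneth sequence gives $N\otimes_VL=0=\Tor_1^V(N,L)$. We must show that $N=0$.

Let $x\in V$ be a nonzero nonunit. The primes $\fq'=\bigcap_nx^nV$ and $\fq=\sqrt{xV}$ are adjacent, so $V_{\fq}/\fq'V_{\fq}$ has rank one. Taking $L=V_{\fq}/xV_{\fq}$, we find that
\begin{equation}\label{eq:injective}
x\text{ acts injectively on }N_{\fq},\quad\text{where }\fq=\sqrt{xV}.
\end{equation}

Suppose that $0\neq z\in N$. The ideal $\fp=\sqrt{\Ann(z)}$ is prime, and $z\neq0$ in $N_{\fp}$. Taking for $L$ the residue field at $\fp$ gives $N_{\fp}=\fp N_{\fp}$. Since finitely generated ideals of $V$ are principal, we can write $z=xz'$ with $0\neq x\in\fp$ and $z'\in N_{\fp}$. A power of $x$ kills $z$, so a power of $x$ kills $z'$. On the other hand, $x\notin\Ann_V(z')$, which forces $\Ann_V(z')\subseteq xV\subseteq\fq$, where $\fq=\sqrt{xV}\subseteq\fp$. Thus $z'$ is nonzero in $N_{\fq}$, contradicting \eqref{eq:injective}.
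\end{proof}

\begin{Thm}\label{thm:low}
If $\wdim A\leq1$ or $\gldim A\leq2$, then $A$ has enough valuations, and so $\Sm(\Der(A))$ is spatial.
\end{Thm}
\begin{proof}
Both hypotheses pass to localizations, so we may assume that $A$ is local. If $\wdim A\leq1$, then $A$ is a valuation domain \cite[4.2.6]{Glaz} and Lemma~\ref{lem:valuation} applies.

It remains to treat $\gldim A=2$. By the structure theorem of Vasconcelos \cite{Vasconcelos}, see also \cite[Section 6.3]{Glaz}, one of the following holds: $A$ is a valuation domain; $A$ is noetherian; or $A$ is a domain with a prime $\fp=\fp A_{\fp}$ such that $A_{\fp}$ is a valuation domain and $A/\fp$ is noetherian. The residue fields of a noetherian ring form a conservative family \cite[Section 2]{Neeman}, so the first two cases are settled. In the third, the exact sequence
\[
0\longrightarrow A\longrightarrow A_{\fp}\oplus A/\fp\longrightarrow A_{\fp}/\fp A_{\fp}\longrightarrow0
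\]
shows that $(A_{\fp},A/\fp)$ is conservative, which reduces us to the first two cases.
\end{proof}

\subsection{Positive characteristic}

Finite weak dimension enters through the next lemma.

\begin{Lem}\label{lem:resolution}
Suppose that $\wdim A<\infty$, and let $W$ be an $A$-algebra. If there is an exact sequence of $A$-modules $0\to A\to N^0\to N^1\to\cdots$ in which every $N^i$ is the restriction of a $W$-module, then $A\to W$ is conservative.
\end{Lem}
\begin{proof}
Choose $d\geq\max(1,\wdim A)$. The complex $N=(N^0\to\cdots\to N^d)$ fits into a triangle
\[
\Sigma^{-d-1}Q\xrightarrow{\ \delta\ }A\longrightarrow N\longrightarrow\Sigma^{-d}Q,\qquad Q=\coker(N^{d-1}\to N^d).
\]
If $M\Lotimes_AW=0$, then $M\Lotimes_AN=0$. Hence $\delta$ induces an isomorphism $H_{n+d+1}(M\Lotimes_AQ)\to H_n(M)$ for every $n$. Put $C=\coker(M_{n+1}\to M_n)$. The natural chain map $M\to\Sigma^nC$ is injective on $H_n$. By naturality, the composite
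\[
H_{n+d+1}(M\Lotimes_AQ)\xrightarrow{\ \sim\ }H_n(M)\hookrightarrow C
\]
factors through $H_{n+d+1}(\Sigma^nC\Lotimes_AQ)=\Tor^A_{d+1}(C,Q)=0$. Thus $H_n(M)=0$.
\end{proof}

An $\bbF_p$-algebra is \emph{$F$-pure} if its Frobenius endomorphism is pure. For example, perfect rings are $F$-pure.

\begin{Thm}\label{thm:charp}
Let $A$ be an $\bbF_p$-algebra with $\wdim A<\infty$. If $A$ is $F$-pure or coherent, then $A$ has enough valuations, and so $\Sm(\Der(A))$ is spatial.
\end{Thm}
\begin{proof}
Assume first that $A$ is perfect. Let $W=\prod V$, where the product runs over all primes $\fp$ of $A$ and all valuation rings $V$ of the residue field at $\fp$ that contain $A/\fp$. This is a perfect ring. Every map from $A$ to a valuation domain factors through one of the $V$, and hence through $W$. In particular, $\Spec(W)\to\Spec(A)$ is a $v$-cover. By \cite[Theorem 4.1]{BhattScholze}, which builds on a result of Gabber, the structure presheaf on perfect quasi-compact quasi-separated schemes is a $v$-sheaf with no higher cohomology on affine schemes. The \v{C}ech complex
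\[
0\longrightarrow A\longrightarrow W\longrightarrow W\otimes_AW\longrightarrow W\otimes_AW\otimes_AW\longrightarrow\cdots
\]
is therefore exact, and $A\to W$ is conservative by Lemma~\ref{lem:resolution}. Arguing factor by factor, one sees that every finitely generated ideal of $W$ is principal, with annihilator generated by an idempotent. Such ideals are projective, so $\wdim W\leq1$, and $W$ has enough valuations by Theorem~\ref{thm:low}.

If $A$ is $F$-pure, then the map to its perfection $A_{\mathrm{perf}}=\colim(A\to A\to\cdots)$ is pure, hence conservative. Since $\Tor$ commutes with filtered colimits of rings, we have $\wdim A_{\mathrm{perf}}\leq\wdim A$, and the first case applies.

Finally, let $A$ be coherent. We may assume that $A$ is local, and it suffices to show that Frobenius is faithfully flat. We recall the standard argument. A finitely presented $A$-module has a finite resolution by finite free modules. By the exactness criterion of Buchsbaum--Eisenbud and Northcott \cite[Theorem 9.1.6]{BrunsHerzog}, valid over any ring, a finite free complex is acyclic if and only if, for each $i$, the minors of the $i$th differential of the expected size generate an ideal of grade at least $i$. Here grade is defined by Koszul homology, and for finitely generated ideals it depends only on the radical \cite[Section 9.1]{BrunsHerzog}. Base change along Frobenius raises all minors to the $p$th power, so it preserves acyclicity. Thus Frobenius is flat. It is faithfully flat because it is bijective on spectra.
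\end{proof}

\section{Pure extensions of weak dimension two}\label{sec:pure}

Over $\bbQ$, the group $\GL_n$ is linearly reductive. Every rational representation therefore has a projection $\rho$ onto its invariants, the \emph{Reynolds operator}, which commutes with all equivariant linear maps. This is the only point at which characteristic zero is used.

\subsection{Factorial domains}

Our aim is to make the kernel of every matrix free. We first set up a class of extensions under which a free kernel stays free.

\begin{Def}
A map of unique factorization domains is \emph{admissible} if it is pure and carries prime elements to prime elements.
\end{Def}

\begin{Lem}\label{lem:admissible}
Admissible maps are closed under composition. If $(A_i)$ is a filtered system of admissible maps, then $A=\colim A_i$ is a unique factorization domain and every $A_i\to A$ is admissible.
\end{Lem}
\begin{proof}
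The first claim is clear. If $\pi\in A_i$ is prime, then $A/\pi A=\colim_{j\geq i}A_j/\pi A_j$ is a domain, so $\pi$ is prime in the domain $A$. Every nonzero element of $A$ is thus a unit times a product of primes. Purity passes to the colimit.
\end{proof}

\begin{Def}
Let $A$ be a unique factorization domain with fraction field $K$, and let $\varphi\colon A^b\to A^a$ be a matrix. A \emph{primitive kernel basis} for $\varphi$ is a $b\times r$ matrix $\psi$ over $A$ whose columns form a basis of $\ker(\varphi\otimes K)$ and whose $r\times r$ minors have no common prime factor. For $r=0$, the empty matrix qualifies.
\end{Def}

\begin{Lem}\label{lem:primitive}
If $\psi$ is a primitive kernel basis for $\varphi$, then
\[
0\longrightarrow A^r\xrightarrow{\ \psi\ }A^b\xrightarrow{\ \varphi\ }A^a
\]
is exact. Moreover, $\psi$ remains a primitive kernel basis after every admissible base change $A\to B$.
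\end{Lem}
\begin{proof}
An element of $\ker\varphi$ has the form $\psi u$ for a unique $u\in K^r$. By Cramer's rule, $\Delta u\in A^r$ for every $r\times r$ minor $\Delta$ of $\psi$. Hence no prime occurs in a denominator of $u$, and $u\in A^r$.

An admissible map is injective, so the columns of $\psi$ remain a basis of the kernel over the fraction field of $B$. A prime of $B$ dividing all the minors divides a nonzero element of $A$, so it is associated to a prime $\pi$ of $A$. Purity gives $\pi B\cap A=\pi A$. Thus $\pi$ divides all the minors in $A$, a contradiction.
\end{proof}

The ring in the next proposition is the ring of functions on the bundle of bases of $\ker\varphi$, taken over an open set whose complement has codimension at least two.

\begin{Prop}\label{prop:frames}
Let $A$ be a unique factorization domain containing $\bbQ$, and let $\varphi\colon A^b\to A^a$ be a matrix. There is an admissible map $A\to B$ such that $\varphi$ has a primitive kernel basis over $B$. If $A$ is countable, then so is $B$.
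\end{Prop}
\begin{proof}
Let $K$ be the fraction field of $A$, and choose a $b\times r$ matrix $\Theta$ over $A$ whose columns form a basis of $\ker(\varphi\otimes K)$. We may assume that $r>0$. Let $\pi$ run through representatives of the primes of $A$, and let $A_{(\pi)}$ be the associated discrete valuation rings. The kernel of $\varphi$ over $A_{(\pi)}$ is a free direct summand of $A_{(\pi)}^b$. Choose $g_\pi\in\GL_r(K)$ such that the columns of $\Theta g_\pi$ are a basis of it. Then some maximal minor of $\Theta g_\pi$ is a unit in $A_{(\pi)}$. By Cramer's rule, we may and do take $g_\pi=1$ whenever $\pi$ does not divide a fixed nonzero maximal minor of $\Theta$, hence for all but finitely many $\pi$.

Let $X$ be an $r\times r$ matrix of indeterminates, and define
\[
O\coloneqq K[X,\det(X)^{-1}],\qquad B_\pi\coloneqq A_{(\pi)}[g_\pi^{-1}X,\det(g_\pi^{-1}X)^{-1}]\subseteq O.
\]
The ring $B_\pi$ is a copy of the coordinate ring of $\GL_r$ over $A_{(\pi)}$. Thus it is a noetherian domain in which $\pi$ is prime, and $B_\pi[1/\pi]=O$. Let $v_\pi$ be the resulting $\pi$-adic valuation on $O$, and set
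\[
B\coloneqq\{x\in O\mid v_\pi(x)\geq0\text{ for all }\pi\}=\{x\in O\mid x\in B_\pi\text{ for all }\pi\}.
\]
This is an $A$-algebra, and it is countable if $A$ is.

We first show that $B$ is factorial. When $g_\pi=1$, the valuation $v_\pi$ is the Gauss valuation, so a nonzero $x\in O$ has $v_\pi(x)=0$ for almost all $\pi$. Call $x$ \emph{primitive} if this holds for all $\pi$. Since $A$ is factorial, every nonzero $x\in O$ can be written as $cx_0$ with $c\in K^\times$ and $x_0$ primitive, and $x\in B$ if and only if $c\in A$. Since $O$ is factorial, $x_0$ is a product of a primitive unit of $O$ and primitive primes of $O$. A primitive unit of $O$ is a unit of $B$. A primitive prime $y$ of $O$ satisfies $yO\cap B=yB$, so it is prime in $B$. Each $\pi$ is prime in $B$, because $\pi B=\{x\in B\mid v_\pi(x)>0\}$. Hence $B$ is a unique factorization domain whose primes, up to units, are the $\pi$ and the primitive primes of $O$.

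Next we show that $A\to B$ is pure. Let $\rho\colon\bbQ[\GL_r]\to\bbQ$ be the Reynolds operator for left translation, and extend it $K$-linearly to $\rho\colon O\to K$. Then $\rho(1)=1$, and $\rho$ is invariant under left translation by $\GL_r(K)$. An element of $B_\pi$ has the form $h(g_\pi^{-1}X)$ with $h\in A_{(\pi)}\otimes_{\bbQ}\bbQ[\GL_r]$, and
\[
\rho\bigl(h(g_\pi^{-1}X)\bigr)=\rho(h)\in A_{(\pi)}.
\]
An element of $K$ lying in every $A_{(\pi)}$ belongs to $A$. So $\rho$ restricts to an $A$-linear retraction $B\to A$, and $A\to B$ is admissible.

Finally, put $\psi\coloneqq\Theta X=(\Theta g_\pi)(g_\pi^{-1}X)$. Its entries lie in every $B_\pi$, hence in $B$, and its columns form a basis of the kernel of $\varphi$ over the fraction field of $B$. Its nonzero maximal minors are units of $O$, so no primitive prime divides them. For each $\pi$, one of them is a unit of $B_\pi$ and thus is not divisible by $\pi$. Therefore $\psi$ is a primitive kernel basis.
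\end{proof}

\begin{Thm}\label{thm:ufd}
Every unique factorization domain $A$ containing $\bbQ$ has an admissible extension $B$ over which the kernel of every finite matrix is finite free. In particular, $B$ is coherent and $\wdim B\leq2$. If $A$ is countable, then $B$ can be chosen countable.
\end{Thm}
\begin{proof}
Well-order the finite matrices over $A$. Apply Proposition~\ref{prop:frames} to each in turn, taking colimits at limit stages. By Lemmas~\ref{lem:admissible} and~\ref{lem:primitive}, this gives an admissible map $A\to A^+$ such that every matrix over $A$ has a primitive kernel basis over $A^+$. Let
\[
B\coloneqq\colim(A\to A^+\to A^{++}\to\cdots).
\]
If $A$ is countable, then so is $B$. Every matrix over $B$ is defined at a finite stage, so by the same lemmas its kernel is finite free. Consequently, finitely generated ideals of $B$ are finitely presented, and finitely presented modules have projective dimension at most two. Passing to filtered colimits of modules gives $\wdim B\leq2$.
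\end{proof}

\begin{Rem}
The prototype for Proposition~\ref{prop:frames} is the embedding of $k[x,y,z]$ into the coordinate ring of $3\times2$ matrices by the maximal minors. It lowers the projective dimension of the quotient by $(x,y,z)$ from three to two. That it splits in characteristic zero but not in characteristic $p$ is a classical observation of Hochster; see \cite{HJPS}. Related ring extensions occur in the theory of generic free resolutions \cite{Bruns}.
\end{Rem}

\subsection{Rings with a single prime ideal}

For these rings we make kernels flat rather than free, by adjoining generic factorizations of matrices.

\begin{Prop}\label{prop:factor}
Let $A$ be a $\bbQ$-algebra with a single prime ideal $\fm$, and let $\alpha,\beta,\gamma$ be matrices over $A$ with $\alpha\beta=0$ and $\beta\gamma=0$. There is a pure map $A\to B$ to a ring with a single prime ideal, and there are matrices $Y,Z$ over $B$, such that
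\begin{equation}\label{eq:factor}
\beta=YZ,\qquad\alpha Y=0,\qquad Z\gamma=0.
\end{equation}
If $A$ is countable, then so is $B$.
\end{Prop}
\begin{proof}
As $A$ is local, a change of bases puts $\beta$ in the form $\operatorname{diag}(1_s,\beta')$, where $\beta'$ has entries in $\fm$. The first $s$ columns of $\alpha$ and the first $s$ rows of $\gamma$ then vanish. A solution $Y',Z'$ for $\beta'$ and the remaining blocks of $\alpha$ and $\gamma$ gives the solution $\operatorname{diag}(1_s,Y')$, $\operatorname{diag}(1_s,Z')$. We may thus assume that the entries of $\beta$ generate an ideal $J$ with $J^m=0$ for some $m\geq1$.

Let $\beta$ have size $b\times c$, choose $n\geq\max(b,c)$, and let $Y$ and $Z$ be matrices of indeterminates of sizes $b\times n$ and $n\times c$. Writing a matrix for the set of its entries, define
\[
B\coloneqq A[Y,Z]/\mathfrak a,\qquad\mathfrak a\coloneqq(YZ-\beta,\ \alpha Y,\ Z\gamma)+(Y,Z)^{2m}.
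\]
We construct an $A$-linear retraction $B\to A$. Let $\GL_n$ act by $(Y,Z)\mapsto(Yg^{-1},gZ)$, and trivially on $A$. By the first fundamental theorem of invariant theory \cite[Theorem 5.2.1]{GW}, the invariants of $A[Y,Z]$ are generated over $A$ by the entries of $YZ$. These entries are algebraically independent, since for our choice of $n$ the product $YZ$ specializes to a generic $b\times c$ matrix. We can therefore form the $A$-linear map
\[
\sigma\colon A[Y,Z]\xrightarrow{\ \rho\ }A[YZ]\xrightarrow{\ YZ\mapsto\beta\ }A,
\]
which satisfies $\sigma(1)=1$. We claim that $\sigma(\mathfrak a)=0$.

The operator $\rho$ is $A[YZ]$-linear, so $\sigma$ kills the ideal $(YZ-\beta)$. It preserves degrees, so $\sigma$ sends $(Y,Z)^{2m}$ into $J^m=0$. To handle the ideal $(\alpha Y)$, adjoin a further row $y=(y_1,\ldots,y_n)$ of indeterminates to $Y$. For $h\in A[Y,Z]$, the invariant $\rho(y_jh)$ is homogeneous of degree one in $y$. The first fundamental theorem then gives
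\[
\rho(y_jh)=\sum_l(yZ)_l\,h_l\qquad\text{with }h_l\in A[YZ].
\]
Substituting the $i$th row of $\alpha Y$ for $y$ is an equivariant map, so it commutes with $\rho$. Thus
\[
\sigma\bigl((\alpha Y)_{ij}h\bigr)=\sum_l(\alpha\beta)_{il}\,\sigma(h_l)=0.
\]
The same argument with a further column of $Z$ shows that $\sigma$ kills the ideal $(Z\gamma)$. This proves the claim.

It follows that $A\to B$ is pure, and in particular $B\neq0$. The ideal $\fm B+(Y,Z)$ consists of nilpotents, and the quotient by it is a quotient of the field $A/\fm$. Hence it is the only prime ideal of $B$.
\end{proof}

\begin{Thm}\label{thm:nil}
Every $\bbQ$-algebra $A$ with a single prime ideal has a pure extension $B$ with a single prime ideal and $\wdim B\leq2$. If $A$ is countable, then $B$ can be chosen countable.
\end{Thm}
\begin{proof}
A nonzero ring has a single prime ideal exactly when each element is a unit or nilpotent, and this passes to filtered colimits. Solutions of \eqref{eq:factor} persist under base change. Iterating Proposition~\ref{prop:factor} as in the proof of Theorem~\ref{thm:ufd}, we obtain a pure extension $B$ with a single prime ideal, over which \eqref{eq:factor} is solvable whenever $\alpha\beta=0$ and $\beta\gamma=0$.

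Let $\alpha$ be a matrix over $B$. A linear relation among elements of $\ker\alpha$ consists of a matrix $\beta$ with $\alpha\beta=0$ and a column $\gamma$ with $\beta\gamma=0$. A solution of \eqref{eq:factor} says that this relation is trivial in $\ker\alpha$. By the equational criterion, $\ker\alpha$ is flat. So finitely presented $B$-modules have flat dimension at most two, and $\wdim B\leq2$.
\end{proof}

\section{Non-spatial frames}\label{sec:examples}

\subsection{A factorial example}

Fix a field $k$, and let $s$ now run through the finite strings in the alphabet $\{0,1,2,3\}$. Define
\[
P\coloneqq k[T_s\mid s\in\{0,1,2,3\}^{<\bbN}]/(T_s-T_{s0}T_{s1}-T_{s2}T_{s3}).
\]
Call $s$ \emph{binary} if it involves only $0$ and $1$. Let $U\subseteq P$ be the ideal generated by the $T_s^2$ for binary $s$ and the $T_s$ for all other $s$. Comparing presentations gives $P/U\cong\NC$.

\begin{Lem}\label{lem:P}
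The ring $P$ is a coherent unique factorization domain, and $U=U^2$.
\end{Lem}
\begin{proof}
We have $P=\colim P_n$, where $P_n$ is the polynomial ring on the $T_s$ with $s$ of length $n$. The map $P_n\to P_{n+1}$ is a tensor power over $k$ of
\[
k[x]\longrightarrow k[a,b,c,d],\qquad x\longmapsto ab+cd.
\]
This map is flat. Its fibres are geometrically integral, because $ab+cd-\lambda$ is irreducible for every element $\lambda$ of every field. Hence $P_n\to P_{n+1}$ is faithfully flat with geometrically integral fibres. For a prime element $\pi\in P_n$, the ring $P_{n+1}/(\pi)$ is flat over the domain $P_n/(\pi)$, so it embeds into its generic fibre and is a domain. The transition maps are thus admissible, and $P$ is factorial by Lemma~\ref{lem:admissible}. It is coherent, being a filtered colimit of noetherian rings along flat maps.

If $s$ is not binary, then neither are its extensions, so $T_s\in U^2$. If $s$ is binary, then
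\[
T_s^2=T_{s0}^2T_{s1}^2+T_{s2}T_{s3}(2T_{s0}T_{s1}+T_{s2}T_{s3})\in U^2.\qedhere
\]
\end{proof}

\begin{Lem}\label{lem:quotient}
If a ring $A$ has an idempotent ideal $J$ with $A/J\cong\NC$, then $\Sm(\Der(A))$ is not spatial. In particular, $\Sm(\Der(P))$ is not spatial.
\end{Lem}
\begin{proof}
An ideal $I\supseteq J$ satisfies $J=J^2\subseteq I^2$, so $I$ is idempotent if and only if $I/J$ is. This identifies $\Idem{\NC}$ with $\{I\in\Idem{A}\mid I\supseteq J\}$. By Theorem~\ref{thm:BH}, neither $\Idem{A}$ nor $\Sm(\Der(A))$ can be spatial.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:threshold} and~\ref{main:coherent}]
The positive assertions are Theorems~\ref{thm:low} and~\ref{thm:charp}. For $d=\infty$ and any field $k$, the ring $P$ is a counterexample by Lemmas~\ref{lem:P} and~\ref{lem:quotient}.

Now let $\operatorname{char}k=0$. By Theorem~\ref{thm:ufd}, the ring $P$ has a pure extension $B'$ that is a coherent unique factorization domain with $\wdim B'\leq2$. The localizations of $B'$ at maximal ideals form a conservative family of $P$-algebras, by Lemma~\ref{lem:pure}. Lemma~\ref{lem:conservative} then shows that $\Sm(\Der(B))$ is not spatial for one such localization $B$. This ring is a coherent local unique factorization domain with $\wdim B\leq2$, which completes the proof of Theorem~\ref{main:coherent}.

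For $k=\bbQ$ we can take $B$ countable. A theorem of Jensen \cite{Jensen} then gives $\gldim B\leq\wdim B+1\leq3$. By Theorem~\ref{thm:low}, we must have $\wdim B=2$ and $\gldim B=3$.
\end{proof}

\begin{Exa}\label{exa:krull}
For reduced rings one can also locate the threshold in Krull dimension. A reduced ring of Krull dimension zero has weak dimension zero, so its frame of smashing ideals is spatial. On the other hand, over every field there is a one-dimensional local domain whose frame is not.

To see this, grade $P$ by $\deg T_s=2^{-|s|}$, and let $v$ be the real valuation of its fraction field that sends an element of $P$ to the lowest degree occurring in it. Put $\fc=\{x\mid v(x)>1\}$ and $A=P+\fc$. The ideal $\fm=\{x\in A\mid v(x)>0\}$ has quotient $k$. For $x\in\fm$ and $0\neq y\in A$, we have $x^n/y\in\fc$ for large $n$. Hence $\Spec(A)=\{0,\fm\}$. The ideal $U$ contains elements of arbitrarily small positive value, so $\fc\subseteq UA$. The graded ring $P/U$ vanishes in degrees greater than one, since each nonzero monomial in it is a squarefree product of the $2^n$ variables of some length $n$. Thus $P\cap\fc\subseteq U$ and $A/UA\cong P/U\cong\NC$, and Lemma~\ref{lem:quotient} applies.
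\end{Exa}

\subsection{Frames with a single point}

\begin{Lem}\label{lem:largest}
Let $B$ be a ring with a single prime ideal $\fm$, and suppose that $\fm=\fm^2$. Then $\Phi_B(\fm)$ is the largest proper smashing ideal of $\Der(B)$. In particular, it is prime.
\end{Lem}
\begin{proof}
The smashing ideal $\Phi_B(\fm)$ is proper because $\Phi_B$ is injective. Let $\cat S$ be any proper smashing ideal, so that $f=f_{\cat S}$ is nonzero, and put $\kappa=B/\fm$.

Suppose that $f\Lotimes_B\kappa=0$. As $\kappa$ is the filtered colimit of the rings $B/J$ with $J\subseteq\fm$ finitely generated, the unit map $B/J\to f\Lotimes_BB/J$ is zero in $\Der(B/J)$ for some such $J$. This map becomes invertible after tensoring with its target, so $f\Lotimes_BB/J=0$. Then $f\Lotimes_BJ^i/J^{i+1}=0$ for all $i$. Since $J$ is nilpotent, we get $f=0$, a contradiction.

Therefore $\cat S_\kappa$ is a proper smashing ideal of $\Der(\kappa)$, hence zero, and every $\kappa$-vector space is $\cat S$-local. A complex whose homology modules are $\cat S$-local is itself $\cat S$-local \cite[Lemma 3.10]{BH}. So all $\Phi_B(\fm)$-local objects are $\cat S$-local, which means that $\cat S\subseteq\Phi_B(\fm)$.
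\end{proof}

The proof of Theorem~\ref{thm:BH}(2) in \cite{BH} places each generator of $\fm_{\NC}$ in two idempotent ideals with product zero. In weak dimension two, ideals of this kind exist automatically.

\begin{Lem}\label{lem:orthogonal}
Suppose that $\wdim B\leq2$ and that $x\in B$ satisfies $x^n=0$. Then there are idempotent ideals $I_1,\ldots,I_n$, all containing $x$, with $I_1\cdots I_n=0$.
\end{Lem}
\begin{proof}
The annihilator $F$ of a finitely generated ideal is the kernel of a map $B\to B^m$. As a second syzygy, $F$ is flat. Tensoring with $F$ gives an exact sequence $0\to F\otimes_BF\to F\to F^m$ whose last map is zero. Hence $F=F^2$.

Suppose that $J_1,\ldots,J_n$ are finitely generated ideals with product zero, and fix $i$. Then $J_i$ lies in the idempotent ideal $F=\Ann(\prod_{l\neq i}J_l)$, so there is a finitely generated ideal $J_i'\subseteq F$ with $J_i\subseteq(J_i')^2$. Replacing $J_i$ by $J_i'$ keeps the product zero. Start with $J_1=\cdots=J_n=(x)$ and perform this replacement infinitely often, running cyclically through the indices. The unions $I_i$ of the resulting increasing sequences have the required properties.
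\end{proof}

\begin{Prop}\label{prop:onepoint}
Let $B$ be a ring with a single prime ideal $\fm$. Assume that one of the following holds:
\begin{enumerate}
\item $\wdim B\leq2$;
\item $B$ is an $\NC$-algebra with $\fm=\fm_{\NC}B$.
\end{enumerate}
Then $\fm=\fm^2$, and $\Phi_B(\fm)$ is the only prime element of $\Sm(\Der(B))$. Moreover, $\below\cat S$ has no points for any proper smashing ideal $\cat S$.
\end{Prop}
\begin{proof}
Base change to $B/\fm$ gives a point of $\Sm(\Der(B))$, so prime elements exist. Let $\cat P$ be any of them. Since $\Phi_B$ is a frame homomorphism, there is a largest idempotent ideal $I$ with $\Phi_B(I)\subseteq\cat P$, and it is a prime element of $\Idem{B}$. In particular, $I\subseteq\fm$. In case (1), Lemma~\ref{lem:orthogonal} shows that $I$ contains every nilpotent element. In case (2), we restrict the point given by $I$ along the frame homomorphism $\Idem{\NC}\to\Idem{B}$, and Theorem~\ref{thm:BH}(2) gives $\fm_{\NC}B\subseteq I$. Either way $\fm=I$ is idempotent, and $\cat P=\Phi_B(\fm)$ by Lemma~\ref{lem:largest}.

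A point of $\below\cat S$, composed with $-\wedge\cat S$, would be a point of $\Sm(\Der(B))$ with value $1$ on $\cat S$. By Lemma~\ref{lem:largest}, however, the unique point vanishes on all proper smashing ideals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:point}]
Consider the $\NC$-algebras
\[
C\coloneqq k\oplus(A\otimes_k\fm_{\NC})\ \subseteq\ C'\coloneqq A\otimes_k\NC.
\]
Since $\fm_{\NC}$ is idempotent, we have $\fm_{\NC}C=A\otimes_k\fm_{\NC}$. This ideal consists of nilpotents and has quotient $k$, so $C$ satisfies condition (2) of Proposition~\ref{prop:onepoint}. Let $e\in\Der(\NC)$ be the left idempotent of $\cat M=\Phi_{\NC}(\fm_{\NC})$. It is nonzero by Theorem~\ref{thm:BH}(1), and $\cat M_C$ is proper by \eqref{eq:natural}.

We claim that base change induces an isomorphism $\below\cat M_C\cong\below\cat M_{C'}$. The module $C'/C$ is killed by $\fm_{\NC}$, so it is $\cat M_C$-local. Hence the unit $M\to M\Lotimes_CC'$ is invertible for $M\in\cat M_C$. Restriction of scalars is conservative, and it carries $\cat M_{C'}$ into $\cat M_C$ by the projection formula. By the triangle identities, base change is then a symmetric monoidal equivalence $\cat M_C\simeq\cat M_{C'}$, where the tensor units are $e\Lotimes_{\NC}C$ and $e\Lotimes_{\NC}C'$. A left idempotent of $\Der(C)$ lying in $\cat M_C$ factors uniquely through $e\Lotimes_{\NC}C$. In this way the smashing ideals contained in $\cat M_C$ correspond to the left idempotents of the tensor category $\cat M_C$. The same holds for $C'$, and the claim follows.

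Next, consider the frame homomorphism
\[
\Sm(\Der(A))\longrightarrow\below\cat M_{C'},\qquad\cat U\longmapsto\cat U_{C'}\wedge\cat M_{C'}.
\]
If the image of $\cat U$ is contained in that of $\cat U'$, then $(e_{\cat U}\Lotimes_Af_{\cat U'})\otimes_ke=0$ by \eqref{eq:order}. As $k$ is a field and $e\neq0$, this implies $\cat U\subseteq\cat U'$. We have thus embedded $\Sm(\Der(A))$ into $\below\cat M_C$. By Proposition~\ref{prop:onepoint}, the pair $B=C$ and $\cat S=\cat M_C$ proves the first assertion.

If $\operatorname{char}k=0$, let $B$ instead be a pure extension of $C$ as in Theorem~\ref{thm:nil}, and put $\cat S=\cat M_B$. By Lemma~\ref{lem:pure}, the smashing ideal $\cat S$ is proper and $\below\cat M_C$ embeds into $\below\cat S$. Proposition~\ref{prop:onepoint}(1) gives the statements about points. In particular, $\Sm(\Der(B))$ is not spatial, so $\wdim B=2$ by Theorem~\ref{thm:low}.
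\end{proof}

\begin{Exa}
Apply Theorem~\ref{thm:nil} to $\bbQ[x]/(x^2)$. The result is a countable ring $B$ of weak dimension at most two whose only prime $\fm$ is nonzero. By Proposition~\ref{prop:onepoint}(1), no point separates $\Phi_B(\fm)$ from $0$. This proof of non-spatiality makes no use of nil-Cantor rings. By \cite{Jensen} and Theorem~\ref{thm:low}, the non-reduced local ring $B$ has global dimension three; compare Osofsky's local ring of finite global dimension with zero divisors \cite{Osofsky}.
\end{Exa}

\begin{Rem}\label{rem:open}
Theorem~\ref{thm:ufd} is false in characteristic $p$. Indeed, by Theorem~\ref{thm:charp} and Lemma~\ref{lem:quotient}, the ring $P$ over $\bbF_p$ is not a pure subring of any coherent ring of finite weak dimension. We do not know whether the hypothesis that $A$ be $F$-pure or coherent can be removed from Theorem~\ref{thm:charp}. It would suffice to show that $A\to A_{\mathrm{perf}}$ is conservative for every $\bbF_p$-algebra $A$ of finite weak dimension.
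\end{Rem}

\begin{thebibliography}{GMSVZ26}

\bibitem[Aok24]{Aoki}
K.~Aoki, \emph{The smashing spectrum of sheaves}, arXiv:2406.03969.

\bibitem[BaS21]{BalchinStevenson}
S.~Balchin and G.~Stevenson, \emph{Big categories, big spectra}, arXiv:2109.11934.

\bibitem[BT24]{BT}
S.~Balchin and F.~Tecklenburg, \emph{Classifying smashing ideals in derived categories of valuation domains}, arXiv:2407.11791.

\bibitem[BF11]{BF}
P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. (3) \textbf{102} (2011), 1161--1185.

\bibitem[BKS20]{BKS}
P.~Balmer, H.~Krause, and G.~Stevenson, \emph{The frame of smashing tensor-ideals}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 323--343.

\bibitem[BH26]{BH}
T.~Barthel and D.~Heard, \emph{A non-spatial frame of smashing ideals}, arXiv:2609.22371.

\bibitem[B\v{S}17]{BazzoniStovicek}
S.~Bazzoni and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Smashing localizations of rings of weak global dimension at most one}, Adv. Math. \textbf{305} (2017), 351--401.

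\bibitem[BhS17]{BhattScholze}
B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem[Bru84]{Bruns}
W.~Bruns, \emph{The existence of generic free resolutions and related objects}, Math. Scand. \textbf{55} (1984), 33--46.

\bibitem[BrH98]{BrunsHerzog}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[Gla89]{Glaz}
S.~Glaz, \emph{Commutative coherent rings}, Lecture Notes in Math. 1371, Springer, 1989.

\bibitem[GMSVZ26]{GMSVZ}
J.~O.~G\'omez, M.~Medina-Barcenas, G.~Stevenson, B.~Villarreal, and \'A.~Zaldivar-Corichi, \emph{Geometric purity and the frame of smashing ideals}, arXiv:2601.20744.

\bibitem[GW09]{GW}
R.~Goodman and N.~R.~Wallach, \emph{Symmetry, representations, and invariants}, Grad. Texts in Math. 255, Springer, 2009.

\bibitem[HS24]{HS}
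F.~Hebestreit and P.~Scholze, \emph{A note on higher almost ring theory}, arXiv:2409.01940.

\bibitem[HJPS23]{HJPS}
M.~Hochster, J.~Jeffries, V.~Pandey, and A.~K.~Singh, \emph{When are the natural embeddings of classical invariant rings pure?}, Forum Math. Sigma \textbf{11} (2023).

\bibitem[Hrb23]{Hrbek}
M.~Hrbek, \emph{Telescope conjecture via homological residue fields with applications to schemes}, arXiv:2311.00601.

\bibitem[Jen66]{Jensen}
C.~U.~Jensen, \emph{On homological dimensions of rings with countably generated ideals}, Math. Scand. \textbf{18} (1966), 97--105.

\bibitem[Nee92]{Neeman}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem[Oso69]{Osofsky}
B.~L.~Osofsky, \emph{A commutative local ring with finite global dimension and zero divisors}, Trans. Amer. Math. Soc. \textbf{141} (1969), 377--385.

\bibitem[\v{S}T26]{ST}
J.~\v{S}\v{t}ov\'{\i}\v{c}ek and F.~Tecklenburg, \emph{Localisations of rings of weak global dimension at most one}, arXiv:2611.05247.

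\bibitem[Vas72]{Vasconcelos}
W.~V.~Vasconcelos, \emph{The local rings of global dimension two}, Proc. Amer. Math. Soc. \textbf{35} (1972), 381--386.

\end{thebibliography}
\end{document}
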